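\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{Construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}

\title{\textbf{Optimal Binary Codes for Multiple Graph Erasures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code over graphs stores one symbol on every edge of a complete graph with $n$ nodes and self loops, and the failure of a node erases all the edges that touch it. Correcting $\rho$ failures takes at least $\rho n-\binom{\rho}{2}$ redundancy symbols, and a code with exactly this redundancy is called \emph{optimal}. Yohananov and Yaakobi constructed optimal binary codes for $\rho=2$ and prime $n$. No infinite family of optimal binary codes was known for any fixed $\rho\geq3$. We prove that optimal binary linear codes exist for all $n$ and all $\rho\leq cn/\log n$, where $c>0$ is an absolute constant. For $\rho$ up to about $n/(2\log_2^2n)$ we construct them deterministically in polynomial time. In particular, we obtain optimal binary triple-node-erasure-correcting codes for every $n\geq849$. We also give optimal double-node-erasure-correcting codes for every $n\geq2$. All the constructions work over every finite field.
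\end{abstract}

\section{Introduction}

In several information systems, among them neural networks, associative memories and distributed storage, the data belongs to pairs of units. Yohananov and Yaakobi~\cite{YY17} modeled such systems by \emph{codes over graphs}. A codeword is a complete undirected graph with self loops on $n$ nodes, whose edges are labeled by symbols. When a node fails, the labels of all its edges are lost. The failure of $\rho$ nodes erases
\begin{equation}\label{eq:lb}
\binom{n+1}{2}-\binom{n-\rho+1}{2}=\rho n-\binom{\rho}{2}
\end{equation}
symbols, so a code that corrects any $\rho$ failures has at least this redundancy. It is \emph{optimal} if equality holds. Optimal codes exist for all $\rho$ over fields of size $q\geq n-1$~\cite{YY19}, and the problem is to find them over small fields, above all over $\F_2$.

The main theorem of~\cite{YY17} gives optimal binary codes for $\rho=2$ and prime $n\geq5$. For larger $\rho$, the symmetric rank-metric codes of Schmidt~\cite{Schmidt} yield redundancy $\rho n$ when $n$ is odd and $\rho<n/2$~\cite{YY17}. Yohananov, Efron and Yaakobi~\cite{YEY} came within one bit of~\eqref{eq:lb} for $\rho=3$, when $n$ is a prime modulo which $2$ is primitive. The closest work to ours is the recent paper of Zabokritskiy (Yohananov)~\cite{Z26}. It attains this one-bit gap for infinitely many primes, and it finds optimal binary codes for $\rho=3$ and $n=6,8,10,12$. For $\rho\leq(n+1)/2$ it gives codes that exceed~\eqref{eq:lb} by $\binom{\rho-1}{2}$ bits at the lengths of~\cite{YEY}, and for fixed $\rho$ and general $n$ it shows that an excess of $\rho\log_2n+O(1)$ bits is possible. The existence of an infinite optimal family is left open there, already for $\rho=3$. For a constant fraction $\delta$ of failures, Kopparty, Potukuchi and Sha~\cite{KPS} showed that random linear codes have the asymptotically best rate $(1-\delta)^2-o(1)$. Explicit codes of lower rate appear in~\cite{KPS,CCS}. These asymptotic results do not give equality in~\eqref{eq:lb}.

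In this paper we show that over every finite field $\F_q$ there is an optimal linear code in each of the following cases.
\begin{enumerate}
\item $\rho=2$ and $n\geq2$ (Theorem~\ref{th:double}).
\item $n+1\geq(2\rho+1)m^2+\rho$, where $m=\lceil\log_q(n+1)\rceil+1$ (Theorem~\ref{th:multiple}). For fixed $q$, these codes are constructed in deterministic polynomial time.
\item $n\geq2^{15}\rho\lceil\log_qn\rceil$ and $n\geq2$ (Theorem~\ref{th:main}).
\end{enumerate}
Thus, for every fixed $\rho$, the bound~\eqref{eq:lb} is attained over $\F_2$ at all but finitely many lengths, and $\rho$ may even grow like $n/\log n$. We do not settle the case of a constant fraction of failures.

The difficulty lies in the term $\binom\rho2$. Reed--Solomon constraints over an extension field of degree $m$ cost $m$ symbols each, whereas~\eqref{eq:lb} asks to save exactly one symbol for every pair of failed nodes. We obtain this saving by using two extension fields together, of degrees $m$ and $m-1$.

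Section~\ref{sec:defs} fixes the notation and proves the tools that we need. Section~\ref{sec:double} treats two failures. Section~\ref{sec:multiple} contains the deterministic construction for arbitrary $\rho$, and Section~\ref{sec:many} extends its range to $\rho$ of order $n/\log n$. Section~\ref{sec:limit} shows that some restriction on $\rho$ is necessary and states what remains open.

\section{Definitions and Preliminaries}\label{sec:defs}

We write $[n]=\{0,1,\ldots,n-1\}$ and identify the nodes with $[n]$. A graph over $\F_q$ is identified with its symmetric $n\times n$ adjacency matrix. The letter $R$ always denotes a set of $\rho\geq1$ nodes. A matrix $A=[a_{i,j}]$ is \emph{covered by $R$} if $a_{i,j}=0$ whenever $i,j\notin R$.

\begin{definition}
A \textbf{linear code over graphs} of length $n$ is a linear space of symmetric $n\times n$ matrices over $\F_q$, and its \textbf{redundancy} is its codimension in the space of all such matrices. It is a \textbf{$\rho$-node-erasure-correcting code} if no nonzero codeword is covered by a set of $\rho$ nodes. Such a code is \textbf{optimal} if its redundancy is $\rho n-\binom\rho2$.
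\end{definition}

It will be convenient to remove the self loops. A square matrix is \emph{alternating} if $A^\T=-A$ and its diagonal is zero. Its entries above the diagonal are the labels of a complete graph without loops. An \emph{alternating code} is a linear space of alternating $n\times n$ matrices over $\F_q$, and its redundancy is its codimension among all alternating matrices. Node-erasure correction is defined as before. Now $\rho$ failures erase $\rho n-\binom{\rho+1}2$ labels, and a $\rho$-node-erasure-correcting alternating code with this redundancy is called optimal. In both models the number of erased labels is a lower bound on the redundancy. Hence, to prove optimality, it suffices to count the defining equations, without checking their independence.

\begin{lemma}\label{lem:loops}
An optimal $\rho$-node-erasure-correcting alternating code of length $n+1$, where $\rho\leq n$, gives an optimal $\rho$-node-erasure-correcting code over graphs of length $n$.
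\end{lemma}
\begin{IEEEproof}
Map a symmetric $n\times n$ matrix $[s_{i,j}]$ to the alternating matrix with $a_{i,j}=s_{i,j}$ for $i<j<n$ and $a_{i,n}=s_{i,i}$. This is a linear bijection, and it sends a matrix covered by $R\subseteq[n]$ to a matrix covered by $R$. The preimage of the alternating code has redundancy $\rho(n+1)-\binom{\rho+1}2=\rho n-\binom\rho2$.
\end{IEEEproof}

All extension fields lie in one algebraic closure $\Fb$. Degrees and traces are taken over $\F_q$ unless stated otherwise. Vectors are row vectors, and $M_R$ denotes the columns of $M$ indexed by $R$.

A matrix with $n$ columns is \emph{good} if every $\rho$ of its columns are linearly independent. Then, for every $R$, each vector agrees on $R$ with some vector of its row space. A good matrix with exactly $\rho$ rows is called \emph{MDS}. Over a field with at least $n$ elements, a $\rho\times n$ Vandermonde matrix with distinct evaluation points is MDS, and it remains so when its columns are multiplied by nonzero scalars. The row space of an MDS matrix has minimum distance $n-\rho+1$.

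Let $K$ be a field with a basis $\theta_0,\ldots,\theta_{e-1}$ over $\F_q$. Each $g\in K^n$ is uniquely $\sum_t\theta_tg_t$ with $g_t\in\F_q^n$, and we call the $g_t$ the \emph{components} of $g$. The components of a matrix $M$ over $K$ with $r$ rows are those of its rows. Their number is the \emph{size} $\sz{M}=re$. Since the trace form is nondegenerate, the nontrivial $\F_q$-linear combinations of the components of $M$ are exactly the vectors
\begin{equation}\label{eq:trace}
\Tr(yM),\qquad y\in K^r\setminus\{0\},
\end{equation}
where the trace is applied to each entry. Likewise, an equation with values in $K$ amounts to $e$ equations over $\F_q$.

\begin{claim}\label{cl:basic}
Let $A$ be an alternating matrix covered by $R$, and let $f\in\Fb^{\,n}$ vanish on $R$.
\begin{enumerate}[(a)]
\item If $g$ also vanishes on $R$, then $gAf^\T=0$.
\item If $\Omega$ is good and $\Omega Af^\T=0$, then $Af^\T=0$ and $fA=0$.
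\end{enumerate}
\end{claim}
\begin{IEEEproof}
The vector $Af^\T$ is zero outside $R$. This gives (a). It also gives (b), because the columns of $\Omega_R$ are independent and $A^\T=-A$.
\end{IEEEproof}

The next lemma will let us prove that a codeword is zero once a small projection of it is known to be zero.

\begin{lemma}\label{lem:spread}
Let $A$ be an alternating matrix over $\F_q$ covered by $R$, and let $H$ be a good matrix over $\F_q$ with $HAH^\T=0$. The space $\cN=\{g\in\Fb^{\,n} : HAg^\T=0\}$ has the following properties.
\begin{enumerate}[(a)]
\item A vector lies in $\cN$ if and only if all its components do.
\item If $Q$ is a good matrix whose rows lie in $\cN$ and $QAg^\T=0$, then $g\in\cN$.
\item If $\cN$ contains a basis of $\F_q^n$, then $A=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a) holds because $HA$ has entries in $\F_q$. For (b), let $h$ be a row of $H$. Taking row spaces over $\Fb$, choose $p$ in the row space of $Q$ that agrees with $h$ on $R$, and $h'$ in the row space of $H$ that agrees with $g$ on $R$. By Claim~\ref{cl:basic}(a),
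\[
0=(h-p)A(g-h')^\T=hAg^\T-hAh'^\T-pAg^\T-h'Ap^\T=hAg^\T .
\]
For (c), we have $HA=0$ and $AH^\T=0$. Given any $f,g$, choose $h,h'$ in the row space of $H$ that agree on $R$ with $f,g$, respectively. Then $fAg^\T=(f-h)A(g-h')^\T=0$.
\end{IEEEproof}

\section{Double-Node-Erasure-Correcting Codes}\label{sec:double}

We first remove the primality assumption from the main theorem of~\cite{YY17}. We read a graph as a quadratic polynomial, as is also done in~\cite{Z26}. That paper contains a binary check matrix with $2(n-1)$ rows that recovers the edges other than the loops after two failures, and traces it to a dimensional dual hyperoval. The construction below is in the same spirit and includes the loops.

Let $n\geq2$ and $K=\F_{q^{n-1}}$. Let $\alpha_0=0$ and let $\alpha_1,\ldots,\alpha_{n-1}$ be a basis of $K$ over $\F_q$. The polynomials $p_i=x+\alpha_i\in K[x]$, for $i\in[n]$, are pairwise coprime and linearly independent over $\F_q$.

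\begin{Construction}
The code $\cC_1$ consists of all symmetric $n\times n$ matrices $[a_{i,j}]$ over $\F_q$ such that
\[
\sum_{i\geq j}a_{i,j}\,p_ip_j=0\quad\text{in }K[x].
\]
\end{Construction}

\begin{theorem}\label{th:double}
For every prime power $q$ and every $n\geq2$, the code $\cC_1$ is an optimal double-node-erasure-correcting code.
\end{theorem}
\begin{IEEEproof}
The coefficient of $x^2$ lies in $\F_q$ and the other two coefficients lie in $K$, so there are $1+2(n-1)=2n-1$ equations. If a codeword is covered by $\{i,j\}$, its constraint reads
\[
p_iu+p_jw=0,\qquad u=\sum_{\ell}a_{i,\ell}\,p_\ell,\qquad w=\sum_{\ell\neq i}a_{j,\ell}\,p_\ell .
\]
Thus $p_i$ divides $w$. Since $\deg w\leq1$, we get $w=cp_i$, where $c$ is the coefficient of $x$ in $w$ and therefore lies in $\F_q$. The sum defining $w$ omits $p_i$, so independence forces all its coefficients to vanish. Then $u=0$, and the codeword is zero.
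\end{IEEEproof}

\section{Multiple-Node-Erasure-Correcting Codes}\label{sec:multiple}

In this section we construct optimal alternating codes of length $n\geq2$ under the assumption
\begin{equation}\label{eq:range}
n\geq(2\rho+1)m^2+\rho,\qquad m=\lceil\log_qn\rceil+1 .
\end{equation}
Let $K=\F_{q^m}$ have the basis $\theta_0,\ldots,\theta_{m-1}$, and let $K'=\F_{q^{m-1}}$ have the basis $\theta'_1,\ldots,\theta'_{m-1}$. Both fields have at least $n$ elements, so we may fix distinct $\alpha_i\in K$ and distinct $\beta_i\in K'$ for $i\in[n]$.

Each node $i$ receives the \emph{parameters} $\gamma_i,\mu_i\in K\setminus\{0\}$, $\gamma_i'\in K'\setminus\{0\}$ and $\lambda_{i,1},\ldots,\lambda_{i,m-1}\in\F_q$. We put $\lambda_{i,0}=1$. The parameters define three MDS matrices, with rows indexed by $s\in[\rho]$ and columns by $i\in[n]$,
\[
P=[\gamma_i\alpha_i^s],\qquad \Omega=[\mu_i\alpha_i^s],\qquad P'=[\gamma'_i\beta_i^s],
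\]
and the diagonal matrices
\[
\Lambda_t=\operatorname{diag}(\lambda_{0,t},\ldots,\lambda_{n-1,t}),\qquad
\Lambda=\sum_{t=0}^{m-1}\theta_t\Lambda_t,\qquad
\Lambda'=\sum_{t=1}^{m-1}\theta'_t\Lambda_t .
\]
Since $\Lambda_0$ is the identity, $\Lambda$ is invertible. Let $H$ be the matrix over $\F_q$ whose $(2m-1)\rho$ rows are the components of $P$ and $P'$. The rows of $P$ and $P'$ are linear combinations of the rows of $H$, so $H$ is good.

\begin{claim}\label{cl:greedy}
The parameters can be chosen so that the rows of $H\Lambda_0,\ldots,H\Lambda_{m-1}$ and the components of $\Omega$ are $2m^2\rho$ linearly independent vectors.
\end{claim}
\begin{IEEEproof}
These vectors are the rows of a matrix $M$ with $m(2m-1)\rho+m\rho=2m^2\rho$ rows, whose $i$th column depends only on the parameters of node $i$. Suppose that $j<2m^2\rho$ nodes have received parameters and that their columns are independent. Choose a nonzero vector $y$ orthogonal to these columns. As in~\eqref{eq:trace}, the product of $y$ with the $i$th column equals
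\begin{equation}\label{eq:functional}
\Tr_{K/\F_q}\big(\mu_i\,g(\alpha_i)\big)
+\Tr_{K/\F_q}\Big(\gamma_i\sum_{t\in[m]}\lambda_{i,t}f_t(\alpha_i)\Big)
+\Tr_{K'/\F_q}\Big(\gamma'_i\sum_{t\in[m]}\lambda_{i,t}\tilde f_t(\beta_i)\Big),
\end{equation}
where $g,f_t\in K[x]$ and $\tilde f_t\in K'[x]$ have degree less than $\rho$, depend only on $y$, and are not all zero.

By~\eqref{eq:range}, more than $\rho$ nodes are still without parameters. At one such node $i$, the values $g(\alpha_i),f_t(\alpha_i),\tilde f_t(\beta_i)$ are therefore not all zero. Taking $(\lambda_{i,1},\ldots,\lambda_{i,m-1})$ to be zero or a suitable unit vector, we make the coefficient of one of $\mu_i,\gamma_i,\gamma_i'$ in~\eqref{eq:functional} nonzero. A nonzero $\F_q$-linear functional on a field with more than two elements takes at least two values on the nonzero elements. Hence we can choose nonzero $\mu_i,\gamma_i,\gamma'_i$ for which~\eqref{eq:functional} is nonzero, and the new column is independent of the previous ones. After $2m^2\rho$ steps $M$ has full row rank, and the other nodes receive arbitrary parameters.
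\end{IEEEproof}

Fix such parameters. Since $n-2m^2\rho\geq m^2$, we can write $n-2m^2\rho=um+u'(m-1)$ with integers $u,u'\geq0$. Complete the vectors of Claim~\ref{cl:greedy} to a basis of $\F_q^n$. Regard the added vectors as the components of a $u\times n$ matrix $W$ over $K$ and a $u'\times n$ matrix $W'$ over $K'$.

The constraints of our code resemble those of the product construction over large fields~\cite{YY19}, but they are divided between the two fields.

\begin{Construction}\label{const:multiple}
The code $\cC_2$ consists of all alternating $n\times n$ matrices $A$ over $\F_q$ such that
\begin{enumerate}[(a)]
\item $\Omega A\Lambda H^\T=0$;
\item the $\rho\times\rho$ matrix $P'A\Lambda'P'^\T$ is alternating;
\item the $\rho\times\rho$ matrix $PA\Lambda P^\T$ is zero above its diagonal;
\item $PAW^\T=0$ and $P'AW'^\T=0$.
\end{enumerate}
\end{Construction}

\begin{theorem}\label{th:multiple}
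Under~\eqref{eq:range}, $\cC_2$ is an optimal $\rho$-node-erasure-correcting alternating code. Consequently, an optimal linear $\rho$-node-erasure-correcting code over graphs of length $n$ exists over $\F_q$ whenever
\[
n+1\geq(2\rho+1)\big(\lceil\log_q(n+1)\rceil+1\big)^2+\rho .
\]
\end{theorem}
\begin{IEEEproof}
The four constraints contribute
\[
m(2m-1)\rho^2+(m-1)\binom{\rho+1}2+m\binom\rho2+\rho(n-2m^2\rho)=\rho n-\binom{\rho+1}2
\]
equations over $\F_q$. It remains to show that a codeword $A$ covered by $R$ is zero.

Let $h\in\F_q^n$ lie in the row space of $H$ and vanish on $R$. Then $h\Lambda$ vanishes on $R$, so constraint (a) and Claim~\ref{cl:basic}(b) give $A\Lambda h^\T=0$. Taking components, we get $A\Lambda_th^\T=0$ for every $t\in[m]$. The case $t=0$ also gives $hA=0$. It follows that on the row space of $H$ the bilinear form $(h,h')\mapsto hA\Lambda_th'^\T$ depends only on $h_R$ and $h'_R$. Hence there are $\rho\times\rho$ matrices $B_t$ over $\F_q$ with
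\begin{equation}\label{eq:B}
HA\Lambda_tH^\T=H_RB_tH_R^\T,\qquad t\in[m].
\end{equation}
The matrix $B_0$ is alternating, because $A$ is alternating and $H_R$ has rank $\rho$. We get this fact at no cost, which is why the field of degree $m-1$ suffices in constraint (b).

The rows of $P$ and $P'$ are combinations of the rows of $H$, so~\eqref{eq:B} implies
\[
P'A\Lambda'P'^\T=P'_R\Big(\sum_{t=1}^{m-1}\theta'_tB_t\Big)P_R'^\T,\qquad
PA\Lambda P^\T=P_R\Big(\sum_{t=0}^{m-1}\theta_tB_t\Big)P_R^\T .
\]
Both $P_R$ and $P'_R$ are invertible. By constraint (b), $\sum_{t\geq1}\theta'_tB_t$ is alternating, and hence so are $B_1,\ldots,B_{m-1}$. Now all the $B_t$ are alternating, so $PA\Lambda P^\T$ is alternating, and by constraint (c) it is zero. Thus $B_t=0$ and $HA\Lambda_tH^\T=0$ for all $t\in[m]$.

In particular $HAH^\T=0$, and Lemma~\ref{lem:spread} applies. The space $\cN$ contains the rows of every $H\Lambda_t$, and therefore those of the good matrices $H\Lambda$, $P$ and $P'$. Transposing constraint (a) gives $H\Lambda A\Omega^\T=0$, so by Lemma~\ref{lem:spread}(b) the rows of $\Omega$ lie in $\cN$. In the same way, constraint (d) puts the rows of $W$ and $W'$ in $\cN$. By Lemma~\ref{lem:spread}(a), $\cN$ contains our basis of $\F_q^n$, and so $A=0$.

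The last assertion follows from Lemma~\ref{lem:loops}.
\end{IEEEproof}

The fields $K$ and $K'$ have fewer than $q^2n$ elements, and the proof of Claim~\ref{cl:greedy} uses only linear algebra and searches in these fields. For fixed $q$, a parity-check matrix of $\cC_2$ is therefore found in deterministic time polynomial in $n$. Encoding and decoding amount to solving linear systems.

\begin{example}
Let $q=2$ and $\rho=3$. With $m=\lceil\log_2(n+1)\rceil+1$, the condition is $n+1\geq7m^2+3$. It holds for $850\leq n+1\leq1024$, where $m=11$. For $m\geq12$ it holds because $n+1>2^{m-2}\geq7m^2+3$. Hence binary triple-node-erasure-correcting codes with redundancy exactly $3n-3$ exist for every $n\geq849$.
\end{example}

\section{$\Theta(n/\log n)$-Node-Erasure-Correcting Codes}\label{sec:many}

Construction~\ref{const:multiple} passes from $K$ to $K'$ through $m$ copies of a matrix with about $2m\rho$ rows, and so it needs about $2m^2\rho$ nodes. In this section we pass through subfields of degree about $\sqrt m$, which needs only $O(m\rho)$ nodes. The argument is probabilistic, and we make no attempt to optimize its constants.

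Let $n\geq2$ and $\ell=\lceil\log_qn\rceil$. If $n\geq16\rho\ell^2$, then~\eqref{eq:range} holds. We therefore construct an alternating code under the assumption
\begin{equation}\label{eq:range2}
2^{14}\rho\ell\leq n<16\rho\ell^2 .
\end{equation}
Put $a=\lceil\sqrt\ell\,\rceil$ and, from now on, $m=(a+1)^2$. By~\eqref{eq:range2} we have $\ell>2^{10}$ and $\rho>2^{\ell-1}/(16\ell^2)$. Hence $m\leq2\ell$ and
\begin{equation}\label{eq:numbers}
n\geq2^{13}\rho m,\qquad \rho\geq a+1,\qquad
\frac{3n}{\rho q^a}\leq\frac{48\ell^2}{2^{\sqrt\ell}}\leq\frac18 .
\end{equation}
We use five fields, with the following degrees:
\[
\begin{array}{c|ccccc}
\text{field}&E_1&E_2&E&K'&K\\ \hline
\text{degree}&a&a+1&a(a+1)&a(a+2)=m-1&(a+1)^2=m
\end{array}
\]
The field $E_2$ is contained in $E$ and in $K$, and $E_1$ is contained in $E$ and in $K'$. Each of $E,K',K$ has at least $n$ elements. We write $\sigma$ for the map $x\mapsto x^q$. Maps between fields act on matrices entry by entry.

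\subsection{The first constraint}

The first constraint leaves an unknown symmetric matrix whose entries have trace zero, and so carry $m-1$ symbols each. We detect it by twisting one side of the form by $\sigma$. Such twists are familiar from rank-metric codes~\cite{DG,Schmidt} and are also used in~\cite{Z26}.

\begin{claim}\label{cl:D}
Let $P$ be an MDS matrix over $K$ and let $H_0$ be the matrix of its components. Let $A$ be an alternating matrix over $\F_q$ that is covered by $R$ and satisfies $PAP^\T=0$. Then
\[
PA(P^\sigma)^\T=PD(P^\sigma)^\T
\]
for a symmetric $n\times n$ matrix $D$ over $K$ that is zero outside $R\times R$ and whose entries have trace zero. If $D=0$, then $H_0AH_0^\T=0$.
\end{claim}
\begin{IEEEproof}
List the nodes of $R$ first, and write
\[
P=P_R\,[\,I\mid C\,],\qquad A=\begin{bmatrix}A_0&A_1\\-A_1^\T&0\end{bmatrix},\qquad Y=A_1C^\T .
\]
For every power $\tau$ of $\sigma$ we have $PA(P^\tau)^\T=P_R(A_0-Y^\T+Y^\tau)(P_R^\tau)^\T$. When $\tau$ is the identity this gives $A_0=Y^\T-Y$. Therefore
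\[
PA(P^\tau)^\T=P_R(Y^\tau-Y)(P_R^\tau)^\T .
\]
Let $D$ equal $Y^\sigma-Y$ on $R\times R$ and zero elsewhere. Its entries have trace zero, and it is symmetric because $Y^\T-Y=A_0$ is fixed by $\sigma$. If $D=0$, then $PA(P^\tau)^\T=0$ for all $\tau$. Applying powers of $\sigma$, we get $P^{\tau'}A(P^\tau)^\T=0$ for all $\tau,\tau'$. By~\eqref{eq:trace}, the rows of $H_0$ are combinations of the rows of the matrices $P^\tau$, so $H_0AH_0^\T=0$.
\end{IEEEproof}

Our aim is to rewrite the entries of $D$ as elements of $K'$, and then to force them to vanish by $\binom{\rho+1}2$ equations over $K'$. For this we need a way to replace the matrices that multiply $D$.

\subsection{Converters}

We impose the constraints of the code one after another. At each stage, a pair $(A,R)$ is \emph{admissible} if $A$ is an alternating matrix over $\F_q$ that is covered by $R$ and satisfies the constraints imposed so far.

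\begin{definition}
A matrix $X=X(A,R)$ over an extension field, defined for all admissible pairs, is \textbf{readable} if there is an $\F_q$-linear map $\Phi$, not depending on $R$, such that $X(A,R)=\Phi(A)$ for all admissible pairs.
\end{definition}

Requiring an entry of a readable matrix to vanish means imposing this linear condition on $\Phi(A)$. A readable matrix stays readable when constraints are added, and a fixed $\F_q$-linear function of readable matrices is readable. If the entries of $X$ always lie in a subfield, we may assume the same of $\Phi$, by composing it with an $\F_q$-linear projection.

\begin{definition}
Let $H,H'$ be good matrices over a field $L$, each with at most $2\rho$ rows, and let $Q$ consist of the rows of $H$ followed by those of $H'$. A \textbf{converter} $H\to H'$ over $L$ is given by an invertible diagonal matrix $\Lambda$ and an MDS matrix $\Omega$, both over $L$. Its constraint is
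\begin{equation}\label{eq:conv}
\Omega A\Lambda Q^\T=0,
\end{equation}
which consists of $\rho\sz{Q\Lambda}$ equations over $\F_q$.
\end{definition}

We will use the Moore matrix, as in the rank-metric codes of Gabidulin~\cite{Gab} and Roth~\cite{Roth}. If $\xi_0,\ldots,\xi_{\rho-1}$ lie in an extension of $\F_r$ and are linearly independent over $\F_r$, then $[\xi_i^{r^j}]_{j,i\in[\rho]}$ is invertible~\cite[Lemma~3.51]{LN}.

\begin{claim}\label{cl:moore}
Let $H=[h_{k,i}]$ be a good matrix over $\F_r$ with $d$ rows, and let $s\geq d$. There is a $\rho\times d$ matrix $T$ over $\F_{r^s}$ such that $TH$ is MDS.
\end{claim}
\begin{IEEEproof}
Take $\eta_0,\ldots,\eta_{d-1}\in\F_{r^s}$ independent over $\F_r$, and put $T=[\eta_k^{r^j}]_{j\in[\rho],k\in[d]}$. Then $TH=[\xi_i^{r^j}]$, where $\xi_i=\sum_k\eta_kh_{k,i}$. Any $\rho$ of the $\xi_i$ are independent over $\F_r$, since $H$ is good.
\end{IEEEproof}

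\begin{lemma}\label{lem:convert}
Suppose that the constraint of a converter $H\to H'$ over $L$ has been imposed. Let $L_0$ be a field with $\F_q\subseteq L_0\subseteq L$ that contains the entries of $H$ and $H'$. Let $e=[L:L_0]$, let $s$ be the least multiple of $e$ with $s\geq2\rho$, and let $W$ be any $(s/e)\times n$ matrix over $L$, called the \emph{helper}. Let $X=X(A,R)$ be a matrix over $L_0$ with $n$ rows and at most $2\rho$ columns, whose rows outside $R$ are zero, and suppose that $HX$ is readable. Then one can impose $\rho\sz{W}$ equations over $\F_q$ after which
\begin{enumerate}[(a)]
\item $H'X$ is readable;
\item every admissible pair with $X=0$ satisfies $H\Lambda AW^\T=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Add zero columns so that $X$ has $s$ columns. Let $(A,R)$ be admissible. If $yQ_R=0$, then $yQ\Lambda$ vanishes on $R$, so~\eqref{eq:conv} and Claim~\ref{cl:basic}(b) give $yQ\Lambda A=0$. Hence the columns of $Q\Lambda AW^\T$ lie in the column space of $Q_R$. There is therefore a unique $n\times(s/e)$ matrix $Z$ over $L$, whose rows outside $R$ are zero, such that
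\[
H\Lambda AW^\T=HZ,\qquad H'\Lambda AW^\T=H'Z .
\]
Expanding every entry of $Z$ in a fixed basis of $L$ over $L_0$ turns it into an $n\times s$ matrix $\widetilde Z$ over $L_0$. Since $H$ and $H'$ have entries in $L_0$, the matrices $H\widetilde Z$ and $H'\widetilde Z$ are the expansions of $HZ$ and $H'Z$. Thus both are readable.

Let the entries of the vector $\eta$ form a basis, over $L_0$, of the extension of $L_0$ of degree $s$. By Claim~\ref{cl:moore} there is a matrix $T$ over this extension with $TH$ MDS. We impose
\[
T\,(H\widetilde Z-HX)\,\eta^\T=0,
\]
which is $\rho s[L_0:\F_q]=\rho\sz W$ equations over $\F_q$. The column $(\widetilde Z-X)\eta^\T$ is zero outside $R$ and is now annihilated by $TH$, so it is zero. Hence $\widetilde Z=X$ for every pair that is still admissible, and both assertions follow.
\end{IEEEproof}

We always apply the lemma twice in a row. Let $H\to H'$ and $J\to J'$ be converters over $L$, possibly the same one, where $H,H',J,J'$ have entries in $L_0$. Let $B=B(A,R)$ be an $n\times n$ matrix over $L_0$ that is zero outside $R\times R$, and suppose that $HBJ^\T$ is readable. The lemma with $X=BJ^\T$ makes $H'BJ^\T$ readable. The lemma for $J\to J'$, with $X=B^\T H'^\T$, then makes $H'BJ'^\T$ readable. We call this a \emph{conversion of $B$ over $L_0$}. It uses two helpers, and if $B=0$ then conclusion (b) holds for both. A converter can serve in many conversions, while its constraint~\eqref{eq:conv} is imposed only once.

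\subsection{The choice of the matrices}

\begin{claim}\label{cl:mult}
Let $Q$ be a matrix with $n$ columns over a field $L$ of degree $e\geq2$, and let $U$ be a subspace of $\F_q^n$. Suppose that $yQ$ has Hamming weight at least $\dim U+2\sz Q$ for every nonzero vector $y$ over $L$. Then there is an invertible diagonal matrix $\Lambda$ over $L$ such that the components of $Q\Lambda$ are linearly independent modulo $U$.
\end{claim}
\begin{IEEEproof}
Choose the diagonal entries independently and uniformly from $L\setminus\{0\}$. Fix $y\neq0$ and let $S$ be the support of $yQ$. The entries of $\Tr(yQ\Lambda)$ on $S$ are independent, and each takes any given value with probability at most $q^{e-1}/(q^e-1)\leq q^{-1/2}$. The restriction to $S$ of a vector of $U$ is determined by its entries on a fixed subset of $S$ of size at most $\dim U$. Conditioning on these entries, we see that $\Tr(yQ\Lambda)\in U$ with probability at most $q^{-\sz Q}$. There are $q^{\sz Q}-1$ choices of $y$, so the claim follows from~\eqref{eq:trace}.
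\end{IEEEproof}

Applying Claim~\ref{cl:mult} to a Vandermonde matrix with $U=\{0\}$, we fix an MDS matrix $P$ over $K$ with independent components. Let $H_0$ be the matrix of these components. It is good and has $\rho m$ rows. Fix also an MDS matrix $P'$ over $K'$. For $2\rho\times n$ matrices $H_1$ over $E_1$ and $H_2$ over $E_2$, we will use the five converters
\begin{equation}\label{eq:five}
P\to H_2,\quad P^\sigma\to H_2,\quad H_2^\sigma\to H_2\ \text{ over }K;\qquad
H_2\to H_1\ \text{ over }E;\qquad H_1\to P'\ \text{ over }K'.
\end{equation}
Let $Q_1,\ldots,Q_5$ be their stacked matrices, in this order, each regarded over the field of its converter.

\begin{claim}\label{cl:random}
The matrices $H_1,H_2$ can be chosen so that they are good and $yQ_j$ has weight more than $n/10$ for all $j$ and all $y\neq0$.
\end{claim}
\begin{IEEEproof}
We follow the Gilbert--Varshamov argument and choose all entries independently and uniformly. By~\eqref{eq:numbers}, each of the two matrices fails to be good with probability at most
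$\binom n\rho q^{-a\rho}\leq\big(3n/(\rho q^a)\big)^\rho\leq1/8$.

Fix $j$ and $y\neq0$. If $y$ involves only rows of $P$, $P^\sigma$ or $P'$, then $yQ_j$ has weight at least $n-\rho+1$. Otherwise the $i$th entry of $yQ_j$ is a nonconstant $\F_q$-affine function of the $i$th columns of $H_1$ and $H_2$. For $j=3$ this uses the fact that a nonzero polynomial $bx^q+b'x$ has at most $q<|E_2|$ roots. Thus the entries of $yQ_j$ vanish independently, each with probability at most $1/q$. The weight is at most $n/10$ with probability at most
\[
\binom{n}{\lfloor n/10\rfloor}q^{-9n/10}\leq2^{n/2}q^{-9n/10}\leq q^{-2n/5}.
\]
There are at most $5q^{4\rho m}$ pairs $(j,y)$. By~\eqref{eq:numbers}, the total probability of failure is less than $1$.
\end{IEEEproof}

Fix such $H_1,H_2$. We now choose the matrices $\Lambda_j,\Omega_j$ of the converters one at a time. Each time we apply Claim~\ref{cl:mult}, to $Q_j$ or to a Vandermonde matrix, with $U$ spanned by all the components obtained so far. In this way the components of
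\begin{equation}\label{eq:list}
P,\quad Q_1\Lambda_1,\ldots,Q_5\Lambda_5,\quad \Omega_1,\ldots,\Omega_5
\end{equation}
are jointly linearly independent. To see that the claim applies, note that the $Q_j$ have $17\rho$ rows in all. The total size in~\eqref{eq:list} is thus at most $23\rho m$, and each single size is at most $4\rho m$. The required weight never exceeds $27\rho m<n/10$.

Complete these components to a basis of $\F_q^n$, and call the added vectors \emph{spare}. There are at least $n-23\rho m$ of them.

\subsection{The code}

\begin{Construction}\label{const:many}
The alternating code $\cC_3$ is defined by the constraints imposed in the following steps. Whenever a helper is needed, its components are taken to be distinct spare vectors that have not been used before.
\begin{enumerate}
\item Impose $PAP^\T=0$ and the constraints of the five converters~\eqref{eq:five}. Let $D=D(A,R)$ be the matrix of Claim~\ref{cl:D}. Then $PD(P^\sigma)^\T$ is readable.

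\item Convert $D$ over $K$ with the first two converters, so that $H_2DH_2^\T$ is readable. Since $[K:E_2]=[E:E_2]+1$, there is an $E_2$-linear map $\pi:K\to E$ such that $x\mapsto(\pi(x),\Tr_{K/E_2}(x))$ is a bijection from $K$ to $E\times E_2$. Put $D_0=\Tr_{K/E_2}(D)$. Both maps commute with multiplication by $H_2$, so $H_2\pi(D)H_2^\T$ and $H_2D_0H_2^\T$ are readable.

\item Put $D_j=D_0^{\sigma^j}$. For $j=0,\ldots,a-1$ in turn, apply $\sigma$ to the readable matrix $H_2D_jH_2^\T$ to obtain $H_2^\sigma D_{j+1}(H_2^\sigma)^\T$. Then convert $D_{j+1}$ over $E_2$ with the third converter, so that $H_2D_{j+1}H_2^\T$ is readable.

\item Fix an $\F_q$-linear map $\varphi:E_2\to E_1$ that is injective on the $a$-dimensional space of elements of trace zero. Its coordinates have the form $x\mapsto\Tr_{E_2/\F_q}(bx)$, so $\varphi(x)=\sum_{j=0}^ac_jx^{q^j}$ with $c_j\in E$. Hence
\[
H_2\varphi(D_0)H_2^\T=\sum_{j=0}^ac_jH_2D_jH_2^\T
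\]
is readable. Convert both $\pi(D)$ and $\varphi(D_0)$ over $E$ with the fourth converter, so that $H_1\pi(D)H_1^\T$ and $H_1\varphi(D_0)H_1^\T$ are readable.

\item Since $[K':E_1]=[E:E_1]+1$, there is an $E_1$-linear bijection $\psi:E\times E_1\to K'$. Put $D'=\psi(\pi(D),\varphi(D_0))$. As $H_1$ has entries in $E_1$, the matrix $H_1D'H_1^\T$ is readable. Convert $D'$ over $K'$ with the fifth converter, so that $P'D'P'^\T$ is readable.

\item Require the entries of $P'D'P'^\T$ on and above the diagonal to vanish.

\item Collect the components of $\Omega_1,\ldots,\Omega_5$ and all unused spare vectors. Their number $z$ is at least $\sz{\Omega_1}=\rho m$. Let $g$ be the vector over $\F_{q^z}$ that has these components. By Claim~\ref{cl:moore}, choose $T$ over $\F_{q^z}$ with $TH_0$ MDS, and impose $TH_0Ag^\T=0$.
\end{enumerate}
\end{Construction}

There are enough spare vectors for the helpers. Steps 2, 4 and 5 use eight helpers with $e=1$, each of size at most $2\rho m$. Step 3 uses $2a$ helpers with $e=a+1\leq\rho$, each of size at most $3\rho(a+1)$. The total is at most $22\rho m$, which is less than $n-23\rho m$.

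\begin{theorem}\label{th:main}
Under~\eqref{eq:range2}, $\cC_3$ is an optimal $\rho$-node-erasure-correcting alternating code. Consequently, for every prime power $q$ and all $n\geq2$ and $\rho\geq1$ with
\[
n\geq2^{15}\rho\lceil\log_qn\rceil,
\]
there is an optimal linear $\rho$-node-erasure-correcting code over graphs of length $n$ over $\F_q$.
\end{theorem}
\begin{IEEEproof}
We first count the equations over $\F_q$. The matrix $PAP^\T$ is alternating, so its vanishing and Step 6 together take
\[
m\binom\rho2+(m-1)\binom{\rho+1}2=\rho\sz P-\binom{\rho+1}2
\]
equations. The $j$th converter takes $\rho\sz{Q_j\Lambda_j}$ equations, each helper $W$ takes $\rho\sz W$, and Step 7 takes $\rho z$. The components of $P$, of the $Q_j\Lambda_j$, of the helpers and of $g$ partition our basis of $\F_q^n$. The total is therefore $\rho n-\binom{\rho+1}2$.

Now let $A\in\cC_3$ be covered by $R$. The matrix $D'$ is obtained from the symmetric matrix $D$ by applying one map to all its entries, so $P'D'P'^\T$ is symmetric. By Step 6 it is zero. Since $D'$ is zero outside $R\times R$ and $P'_R$ is invertible, $D'=0$. Thus $\pi(D)=0$ and $\varphi(D_0)=0$. The entries of $D_0$ have trace zero, by the transitivity of the trace, so $D_0=0$ and hence $D=0$. This has two consequences. First, $H_0AH_0^\T=0$ by Claim~\ref{cl:D}. Second, every matrix that was converted is zero, so Lemma~\ref{lem:convert}(b) applies to every helper.

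We finish with Lemma~\ref{lem:spread} for the matrix $H_0$. The rows of $H_0$ and of $TH_0$ lie in $\cN$, so Step 7 gives $g\in\cN$. Thus $\cN$ contains the unused spare vectors and the rows of all the $\Omega_j$. By~\eqref{eq:conv} it then contains the rows of all the $Q_j\Lambda_j$. Finally, let $W$ be a helper used with the $j$th converter $H\to H'$. The matrix $H\Lambda_j$ is good, its rows lie in $\cN$, and $H\Lambda_jAW^\T=0$. So the rows of $W$ lie in $\cN$ as well. Hence $\cN$ contains the whole basis, and $A=0$.

Together with Theorem~\ref{th:multiple}, this gives optimal alternating codes of every length $n\geq2$ with $n\geq2^{14}\rho\lceil\log_qn\rceil$. Since $\lceil\log_q(n+1)\rceil\leq2\lceil\log_qn\rceil$ for $n\geq2$, the last assertion follows from Lemma~\ref{lem:loops}.
\end{IEEEproof}

The results carry over to the directed graphs of~\cite{YYdir}, where $\rho$ failures erase $2\rho n-\rho^2$ entries of an arbitrary $n\times n$ matrix. Protect the entries on and below the diagonal by an optimal code over graphs, and those above it by an optimal alternating code. The two redundancies add up to $2\rho n-\rho^2$, so optimal directed codes exist throughout the range of Theorem~\ref{th:main}.

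\section{$(n-k)$-Node-Erasure-Correcting Codes}\label{sec:limit}

Over a fixed field, optimal codes cannot exist for all $\rho$. When only $k=2$ nodes survive, an optimal linear code exists if and only if $n\leq q^2+q+1$~\cite{YY17}. The necessity extends to every $k$ by a simple packing argument.

\begin{theorem}\label{th:limit}
Let $k=n-\rho\geq2$. If there is an optimal linear $\rho$-node-erasure-correcting code over graphs of length $n$ over $\F_q$, then
\[
\rho+2\leq\frac{q^{2k-1}-1}{q^{k-1}-1}<2q^k .
\]
\end{theorem}
\begin{IEEEproof}
The code has dimension $\binom{k+1}2$. In a generator matrix, the columns of the edges inside any $k$ nodes form a basis. Fix a set $S$ of $k-2$ nodes, and take the quotient by the columns of the edges inside $S$. It has dimension $\binom{k+1}2-\binom{k-1}2=2k-1$. For each of the $\rho+2$ nodes outside $S$, the columns of its loop and of its edges to $S$ span a $(k-1)$-dimensional subspace of the quotient. The basis property for $S\cup\{i,j\}$ shows that the subspaces of two nodes $i,j$ meet only in zero. Counting nonzero vectors gives the bound.
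\end{IEEEproof}

Optimal binary linear codes thus exist for $\rho\leq cn/\log n$, and they do not exist when $2\leq n-\rho\leq\log_2\rho-1$. We have not decided the range in between. Our constructions use MDS matrices over a field of degree at least $\log_qn$ whose components are linearly independent, and this forces $\rho\log_qn\leq n$. It remains open whether~\eqref{eq:lb} can be attained over $\F_2$ for arbitrarily large $n$ when a constant fraction of the nodes fail.

\end{document}
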